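\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem,hyperref}
\setlist{topsep=0.2em,noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\half}{\tfrac12}

\title{How far a non-cooperative path can reliably grow:\\ the answer is $\Theta(n\log n)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how far a path can reliably grow in planar non-cooperative tile assembly.

Consider a system with $n$ tile types and a one-tile seed, all of whose terminal assemblies are finite, and a path from the seed that appears in all of them. Meunier and Regnault showed in 2019 that such a path can have width $\Omega(n\log n)$, and asked for the exact bound. The best upper bound, due to Meunier, Regnault and Woods, was $n^{O(n)}$.

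We close this gap by proving that such a path always has width and height $O(n\log n)$. The proof first shows that the path never backtracks by more than $7n+3$ columns. It then attaches a binary choice to every $O(n)$ columns, and shows that different sequences of choices lead to different points of the plane.
\end{abstract}

\section{Introduction}

Algorithmic self-assembly asks which structures can be grown by particles that obey only local rules, and how short the corresponding programs can be. Its standard setting is Winfree's abstract tile assembly model~\cite{Winfree,RW}, where square tiles with glues on their sides attach one at a time to a seed. The size of a program is its number of tile types. If a tile can be required to match two neighbours at once, the model simulates Turing machines and is intrinsically universal~\cite{IU}, so a small program can have a huge finite output.

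In the \emph{non-cooperative} model, or \emph{temperature 1}, one matching side is always enough. This model can still compute in three dimensions~\cite{CFS}, but it appears much weaker in the plane~\cite{DPS,MW}. A path of tiles resembles a run of a finite automaton, so one expects to be able to repeat the segment between two tiles of the same type forever. The repetition can fail by colliding with earlier tiles, and such collisions can be used to reuse tile types a controlled number of times.

To measure this effect, call a system \emph{finite} if all its terminal assemblies are finite. Call a path from the seed \emph{non-fragile} if it appears in every terminal assembly. Let $W(n)$ be the largest width of a non-fragile path in a finite system with $n$ tile types and a one-tile seed.

Meunier~\cite{Meunier} built finite assemblies of diameter $2n+o(n)$. Meunier and Regnault~\cite{MR} then proved $W(n)\geq (n\log_3 n)/5-O(n)$, and left the exact bound open. The pumping lemma of Meunier, Regnault and Woods~\cite{MRW} gives the upper bound $11(8n)^{4n+1}$, and that paper lists reducing the gap as future work. More recently, Ivanov and Regnault~\cite{IR} obtained a linear bound for \emph{directed} systems, which have a single terminal assembly. To our knowledge, nothing better than the exponential bound was known in general.

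We turn the $\Omega(n\log n)$ of~\cite{MR} into a $\Theta(n\log n)$.

\begin{theorem}\label{thm:main}
We have $W(n)=\Theta(n\log n)$. More precisely:
\begin{enumerate}
\item In every finite non-cooperative system with $n$ tile types and a one-tile seed, every non-fragile path stays at $\ell_\infty$-distance less than $1440\,n(\log_2 n+8)$ from the seed.
\item There are such systems with a non-fragile path of height $o(n)$ and width $(\kappa-o(1))\,n\log_2 n$, where $\kappa=1/(6\log_2\varphi)>0.24$ and $\varphi$ is the golden ratio.
\end{enumerate}
\end{theorem}

The first item is the contribution of this paper. It shows that no construction can improve the order of growth obtained in~\cite{MR}. The second item nearly doubles the constant stated there, which is about $0.126$ in base $2$, but it only retunes the parameters of their construction. Unlike~\cite{MRW}, we treat only one-tile seeds, and from an overlong non-fragile path we derive some infinite assembly, not necessarily a pumping of the path itself.

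The logarithm arises as follows. Within $n+1$ columns a tile type repeats on the upper outline of the path, which lets us grow a translated copy of the rest of the path above it. The lower outline gives a copy below it. These choices can be composed, and a copy that starts on one side of the path stays on that side. Hence $k$ successive choices give $2^k$ distinct translations inside a box of polynomial size. The main difficulty is that two paths may cross without conflict, by placing the same tile at the crossing. We control such crossings by first bounding how far the path can backtrack.

Several tools come from earlier work. Vertical rays from visible glues, the regions they protect, and priority paths are due to~\cite{MW,MRW}. Our rooms generalise the workspaces of~\cite{MRW}, and the comparison of two rays in Lemma~\ref{lem:index} is modelled on their comparison of spans. Versions of Lemma~\ref{lem:east} and of the western bound in Lemma~\ref{lem:records} appear in~\cite{MRW,IR}. The principle that a consistent self-overlap forces unbounded growth, used in Lemmas~\ref{lem:cycle} and~\ref{lem:overlap}, was established for hierarchical assembly in~\cite{CDMRS}. The proof of the upper bound does not rely on any of these results.

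\section{Definitions and preliminaries}

\subsection{Abstract tile assembly model}

A \emph{tile type} is a unit square with a glue on each side, and a \emph{tile} is a tile type placed at a point of $\mathbb Z^2$. Adjacent tiles \emph{bind} if their facing glues are equal and have positive strength. An \emph{assembly} is a set of tiles at distinct positions whose binding graph is connected.

A \emph{system} consists of $n$ tile types and a seed tile at the origin. At temperature 1, the \emph{producible} assemblies are exactly the assemblies containing the seed. A producible assembly is \emph{terminal} if no tile can be added to it. Every producible assembly is contained in a terminal one, so a finite system has no infinite producible assembly.

Two sets of tiles \emph{meet} if they share a position. They \emph{agree} if they have the same type at each shared position.

\subsection{Paths and non-cooperative self-assembly}

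A \emph{path} is a sequence of tiles at distinct positions, each of which binds to the next. It is \emph{producible} if it starts with the seed. A non-fragile path agrees with every producible assembly, and its prefixes are non-fragile. The \emph{width} and \emph{height} of a path are the numbers of columns and rows that it visits.

We draw a path as the polygonal line through its positions. Its \emph{edges} are directed from \emph{tail} to \emph{head}. We write $x(z)$ for the abscissa of a point $z$, and $v_x$ for that of a vector $v$. The words ``east of'' and ``west of'' are strict. For a half-integer $x$, let $\ell_x$ be the vertical line of abscissa $x$. An edge is \emph{on} $\ell_x$ if it crosses that line.

We add a point at infinity to the plane, so that simple bi-infinite curves become Jordan curves. Besides the Jordan curve theorem, we use two standard facts. Every face of a $2$-connected plane graph is bounded by a cycle~\cite[Chapter~4]{Diestel}. If one closed disc contains another, their common boundary points occur in the same cyclic order on both boundaries. We also need a form of the chord theorem~\cite{Hopf}, already used for tile assembly in~\cite{OneTile}.

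\begin{fact}\label{fact:chord}
If a finite connected subgraph $K$ of the grid is disjoint from $K+v$, then the translates $K+jv$, $j\geq0$, are pairwise disjoint.
\end{fact}
\begin{proof}
Take the narrowest strip parallel to $v$ that contains $K$. The claim is clear if this strip is a line. Otherwise, let $J\subseteq K$ be an arc crossing the strip. The set $K+v$ is connected, avoids $J$ and contains $J+v$, so it lies ahead of $J$ in the strip. Similarly $K$ lies behind $J+v$. For $j\geq2$, the set $K+jv$ lies ahead of $J+(j-1)v$, hence ahead of $J+v$.
\end{proof}

\section{The non-fragile path.}

Fix a finite system with $n$ tile types and a non-fragile path $P=P_0P_1\ldots$. Let $X$ be the largest $\ell_\infty$-distance that $P$ reaches from the seed. We cut $P$ at its first tile at distance $X$ and rotate the system. Thus $P\subseteq[-X,X]^2$, and the last tile of $P$ is its only tile in column $X$. We may assume $X>3n+2$.

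The assumptions on $X$ and on the last tile are not used before Lemma~\ref{lem:records}. In particular, the statements preceding that lemma also apply to mirror images of the system.

\subsection{Definition of rooms.}

We first define regions of the plane in which paths can be grown without worrying about what was assembled earlier (see Figure~\ref{fig:room}).

\begin{definition}
A \emph{border} is a simple polygonal curve of the following form. It comes down from infinity along a line $\ell_x$, and this ray is its \emph{door}. It turns east at an integer height. It then alternates finitely many \emph{walls}, which run along the grid, and \emph{gaps}, which run downwards along lines $\ell_y$. The last gap is a ray. The \emph{left side} of the border is the closed side that contains the far east.
\end{definition}

Every wall begins and ends at the midpoint of a horizontal grid edge.

\begin{definition}
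Let $D$ be the left side of a border $\gamma$, with a tile $t$, the \emph{entry}, placed on the first lattice point of $\gamma$. An \emph{inner path} is a path that starts with $t$ and is drawn inside $D$. A translate of $P$ is \emph{safe} if it agrees with every inner path. We call $D$ a \emph{room} if every grid edge used by a wall, even for half its length, is an edge of a safe translate of $P$. We set $\dep(D)=x(t)-\min_{z\in\gamma}x(z)$.
\end{definition}

A translate of a room is a room. No point of a room is further west than the westernmost point of its border.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[blue!10] (1.5,6)--(1.5,4)--(10,4)--(10,2)--(3.5,2)--(3.5,1)--(8,1)--(8,0)--(3.5,0)--(3.5,-1.5)--(13,-1.5)--(13,6)--cycle;
\draw[very thick,dashed] (1.5,6)--(1.5,4) (3.5,2)--(3.5,1) (3.5,0)--(3.5,-1.5);
\draw[very thick,green!50!black] (1.5,4)--(10,4)--(10,2)--(3.5,2) (3.5,1)--(8,1)--(8,0)--(3.5,0);
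\draw[fill=white] (1.75,3.75) rectangle (2.25,4.25);
\node at (2.2,4.7) {$t$};
\node[left] at (1.5,5.2) {door};
\node[left] at (3.5,1.5) {gap};
\node[left] at (3.5,-0.8) {gap};
\node at (6,4.5) {first wall};
\node at (11.5,1) {$D$};
\end{tikzpicture}
\caption{A room with two walls. Inner paths start at $t$ and stay in the shaded closed region.}
\label{fig:room}
\end{figure}

\subsection{Basic properties.}

This section explains how to obtain rooms from $P$, how to intersect them, and how to move eastwards from room to room while keeping the depth small.

\begin{fact}\label{fact:wall}
Suppose that an inner path ends on a wall. Then every lattice point of that wall is the end of an inner path that uses only edges of the given path and of the wall between the two points. In particular, the lattice points of the first wall carry an inner path.
\end{fact}
\begin{proof}
Move along the wall one edge at a time. That edge belongs to a safe translate, with which the current path agrees. If the next position has already been visited, cut the path there. Otherwise append the tile of the translate.
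\end{proof}

\begin{fact}\label{fact:base}
Let $a,b$ be horizontal edges of $P$, with $a$ before $b$, and let $Q$ be the prefix ending with $b$. Suppose that $a$ points east and is the highest edge of $Q$ on its line, and that $b$ is the lowest edge of $Q$ on its line. Then the ray above $a$, the part of $P$ between the midpoints of $a$ and $b$, and the ray below $b$ form the border of a room $D(a,b)$, whose entry is the head of $a$.

The part of $P$ before the entry lies outside this room, and goes no further east than the border. The path $P$ is safe for the room, and there is no infinite inner path.
\end{fact}
\begin{proof}
The curve is simple by the choice of $a$ and $b$. The earlier part of $P$ avoids it and arrives at $a$ from the outside, so it lies outside. It cannot go further east than the border, since everything there is inside. This earlier part followed by any inner path is a producible path, which is therefore finite and agrees with $P$.
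\end{proof}

\begin{lemma}\label{lem:meet}
Let $D$ be a room and $E$ the left side of a border. Assume one of the following:
\begin{enumerate}
\item $E$ is a room with the same entry as $D$;
\item the walls of $E$ lie on a translate of $P$ that is safe for $D$, and $E$ contains a neighbourhood in $D$ of the door and of the open first half-edge of $D$.
\end{enumerate}
Let $D\wedge E$ be the closure of the component of $\operatorname{int}D\cap\operatorname{int}E$ that runs along the door of $D$. It is a room with the same entry as $D$, and its border lies in the union of the two borders. Its depth is at most $\dep(D)$, and also at most $\dep(E)$ in the first case.
\end{lemma}
\begin{proof}
If the borders are disjoint in the plane, then the complement of $E$ is connected, avoids the border of $D$ and contains the far west. Hence $D\subseteq E$ and $D\wedge E=D$.

Otherwise the two borders form a $2$-connected graph on the sphere, and the component is a face of this graph. Its bounding cycle contains the door and the first half-edge of $D$. Along any piece of a line $\ell_x$ the face lies to the east, so the cycle runs downwards there. It is therefore a border.

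Inner paths of $D\wedge E$ are inner paths of $D$, and also of $E$ in the first case. So the translates covering the walls remain safe. The depth bounds follow from $D\wedge E\subseteq D\cap E$.
\end{proof}

A \emph{successor} of a room $D$ is a room $D'$ with $\dep(D')\leq\dep(D)+1$, together with a nonempty \emph{connecting path} $\pi$. We require that $\pi$ followed by any inner path of $D'$ be an inner path of $D$.

We will use the following \emph{procedure} twice. Start from a room $D_0$. Given $D_i$, choose a successor $D'$. If the type of its entry has not occurred among the entries of $D_0,\ldots,D_i$, set $D_{i+1}=D'$. Otherwise take an earlier room with an entry of that type, translate it into a room $E$ with the same entry as $D'$, and set $D_{i+1}=D'\wedge E$.

\begin{lemma}\label{lem:procedure}
All rooms $D_i$ of the procedure have depth at most $\dep(D_0)+n-1$. If the procedure goes on forever, then $D_0$ has an infinite inner path.
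\end{lemma}
\begin{proof}
A new type increases the depth by at most one. A repeated type gives a depth no larger than that of an earlier room. By induction, $\dep(D_i)-\dep(D_0)$ is at most the number of entry types seen so far, minus one. For the second claim, concatenate the connecting paths.
\end{proof}

\subsection{Analysis of U-turns.}

We now show that a border cannot make a long U-turn unless an infinite path exists.

Let $D$ be a room with border $\gamma$ and walls $A_1,\ldots,A_q$, and let $z_k$ be the end of $A_k$. Write $\gamma^k$ for $\gamma$ up to $z_k$, followed by the downward ray from $z_k$. We call $D$ an \emph{$L$-turn} if, for every $k$:
\begin{itemize}
\item $\gamma^k$ is simple, and its left side $D^k$ contains $D$;
\item $\gamma^k$ has a point of abscissa at least $x(z_k)+L$.
\end{itemize}
In that case $D^k\subseteq D^j$ for $j\leq k$. Indeed, $\gamma$ lies in $D^j$, and the ray from $z_k$ cannot cross $\gamma^j$.

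\begin{lemma}\label{lem:turnmeet}
If $D$ and $E$ are $L$-turns with the same entry and $L>0$, then $D\wedge E$ is an $L$-turn.
\end{lemma}
\begin{proof}
Let $\delta$ be the border of $D\wedge E$, and let $z$ be the first point of one of its gaps. By symmetry, assume that $z$ lies on the gap of $D$ that starts at $z_k$. Then $D\wedge E\subseteq D^k$, and the downward ray from $z$ is part of the boundary of $D^k$.

Common boundary points of these two discs occur in the same order, so $\delta$ does not meet this ray before $z$. The curve obtained by truncating $\delta$ at $z$ is thus simple. It avoids the interior of $D\wedge E$, which therefore lies on its left.

Finally, the eastward ray from an easternmost point of $\gamma^k$ separates, inside $D^k$, the door from the last ray. So $\delta$ meets it before $z$, at an abscissa at least $x(z)+L$.
\end{proof}

\begin{lemma}\label{lem:turnstep}
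An $L$-turn $D$ with $L\geq\dep(D)+1$ has a successor that is an $L$-turn.
\end{lemma}
\begin{proof}
Let $t$ be the entry, $s=x(t)$ and $\ell=\ell_{s+1/2}$. Each $\gamma^k$ reaches abscissa $s+1$, so it has a highest point $p_k$ on $\ell$. The ray above $p_k$ cuts $D^k$ into a closed west part $V^k$, containing the door, and a closed east part $N^k$. The eastward ray from an easternmost point of $\gamma^k$ lies in $N^k$. Hence
\begin{equation}\label{eq:after}
\text{the easternmost points of $\gamma^k$ come after $p_k$.}
\end{equation}
If $p_k$ were on a gap, we would have $p_k=z_j=p_j$ for some $j\leq k$. Then \eqref{eq:after} for $\gamma^j$ would put its easternmost points on its last ray, which is impossible. So $p_k$ is the midpoint of a wall edge $e_k$. This edge points east, since $D^k$ lies above it.

The edge $e_k$ may lie on a wall that no inner path reaches, so we choose $k$ with care. Call $k$ \emph{good} if some path starting with $t$ and drawn in $V^k$ ends at the tail of $e_k$. The index $1$ is good by Fact~\ref{fact:wall}. We claim that the largest good index satisfies
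\begin{quote}
$(*_k)$\quad every path that starts with $t$, is drawn in $D^k$, and uses no edge on $\ell$ higher than $e_k$, is an inner path of $D$.
\end{quote}
The statement $(*_q)$ is trivial. It suffices to show that if $(*_{k+1})$ holds and $k+1$ is not good, then $(*_k)$ holds.

Either $e_{k+1}=e_k$, or $e_{k+1}$ is higher than $e_k$ and lies on $A_{k+1}$. The boundary of $V^{k+1}$ consists of an initial part of $\gamma^k$, the ray above $p_{k+1}$ and, in the second case, the part of $A_{k+1}$ before $p_{k+1}$.

Take a path as in $(*_k)$. It cannot leave $V^{k+1}$ through the initial part of $\gamma^k$, since it stays in $D^k$, nor across $\ell$ above $e_k$. To leave $V^{k+1}$, it must therefore first reach the tail of $e_{k+1}$, or a lattice point of $A_{k+1}$ before $p_{k+1}$. In the latter case its prefix is an inner path by $(*_{k+1})$, and Fact~\ref{fact:wall} continues it inside $V^{k+1}$ to the tail of $e_{k+1}$. In both cases $k+1$ would be good. So the path stays in $V^{k+1}$, and it is an inner path by $(*_{k+1})$. This proves the claim.

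Let $k$ be the largest good index and $\pi$ a path witnessing it. By $(*_k)$, $\pi$ is an inner path, so it agrees with a safe translate containing $e_k$. Take $D'=N^k$, with the tile of this translate at the head of $e_k$ as its entry.

The sets $V^k$ and $N^k$ share no lattice point. Hence $\pi$ followed by an inner path of $D'$ is a path, and it is an inner path of $D$ by $(*_k)$. Safe translates therefore remain safe, and $D'$ is a room. Its border goes no further west than $\gamma$, so $D'$ is a successor of $D$.

Let $A_h$ be the wall containing $e_k$. For $h\leq j\leq k$ we have $p_j=p_k$, and the truncation of the new border at $z_j$ is the boundary of $N^j\supseteq N^k$. By \eqref{eq:after}, it contains an easternmost point of $\gamma^j$. Thus $D'$ is an $L$-turn.
\end{proof}

\begin{corollary}\label{cor:turn}
An $L$-turn $D$ with $L\geq\dep(D)+n$ has an infinite inner path.
\end{corollary}
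\begin{proof}
Run the procedure from $D$, choosing successors by Lemma~\ref{lem:turnstep}. All rooms are $L$-turns by Lemma~\ref{lem:turnmeet}, and they have depth at most $L-1$ by Lemma~\ref{lem:procedure}. So the procedure never stops.
\end{proof}

\subsection{Analysis of the prefixes.}

The goal of this section is Lemma~\ref{lem:back}, which bounds the backtracking of $P$. We begin with the returns that are visible from above or from below.

\begin{lemma}\label{lem:east}
Let $Q$ be a prefix of $P$ whose last tile is east of all its other tiles, and let $m$ be its smallest abscissa. On every line $\ell_x$ crossed by $Q$ with $x>m+n$, the highest and lowest edges of $Q$ point east.
\end{lemma}
\begin{proof}
By symmetry, suppose that the highest edge $a$ points west. Let $b$ be the last edge of $Q$, and let $M$ be the abscissa of its head. After exchanging east and west, Fact~\ref{fact:base} gives a room $D(a,b)$. Its depth is $M-x$ and its border reaches the image of column $m$, so it is an $L$-turn for $L=M-\half-m$. Since $L-(M-x)\geq n$, Corollary~\ref{cor:turn} contradicts Fact~\ref{fact:base}.
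\end{proof}

An edge of $P$ on $\ell_x$ is a \emph{record} if it is higher than all earlier edges of $P$ on $\ell_x$, or lower than all of them. Set $r=2n+1$.

\begin{lemma}\label{lem:records}
There is an integer $m\leq0$ such that $P$ has smallest abscissa $m$ and, with $x_0=m+n+\half$, the following holds. For $x\geq x_0$, every record on $\ell_x$ comes before all tiles of $P$ east of $x+r$.
\end{lemma}
\begin{proof}
Let $Q$ be the shortest prefix whose abscissas span an interval $[m,m+3n+2]$. Suppose first that its last tile is at the east end. This tile is then the first one east of $x_0+r$.

By Lemma~\ref{lem:east}, the highest edge $a$ and the lowest edge $a'$ of $Q$ on $\ell_{x_0}$ point east. The ray above $a$, the part of $Q$ between $a$ and $a'$, and the ray below $a'$ separate the last tile of $Q$ from the half-plane west of $m$. So $P$ cannot go west of $m$ before making a new record on $\ell_{x_0}$.

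Suppose that a record $b$ on a line $\ell_x$, with $x\geq x_0$, comes after a tile east of $x+r$. Take the first such $b$, which comes after $Q$. By symmetry, assume that $b$ is lower than the earlier edges on its line. No new record on $\ell_{x_0}$ occurs between $Q$ and $b$. Hence $D(a,b)$ is defined and has depth at most $n+1$. Its border reaches $x+r$, so it is an $r$-turn. Corollary~\ref{cor:turn} again contradicts Fact~\ref{fact:base}. There is thus no such record, and $P$ never goes west of $m$.

If the last tile of $Q$ were at the west end, the mirror argument would show that $P$ never goes east of $m+3n+2<X$, which is false.
\end{proof}

For $x_0\leq x<X$, let $a_x$ and $b_x$ be the highest and lowest edges of $P$ on $\ell_x$. They are records, and they point east by Lemma~\ref{lem:east}. Let $f$ be the last edge of $P$. For $x<y$, the ray above $a_y$ lies in $D(a_x,f)$, so $a_x$ comes before $a_y$ by Fact~\ref{fact:base}. Symmetrically, $b_x$ comes before $b_y$.

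It remains to treat returns that are hidden between earlier parts of $P$. We will make such a return close a cycle, and then apply the next lemma.

\begin{lemma}\label{lem:cycle}
Let $\pi$ be a producible assembly in the half-plane $x\leq c$, where $c$ is an integer. If $\pi$ contains $P_k$, then $P_0\ldots P_k$ lies in the half-plane $x\leq c+n$.
\end{lemma}
\begin{proof}
The union $G$ of $\pi$ and $P_0\ldots P_k$ is a producible assembly. Both ends of this prefix are in $\pi$, so $G$ remains connected when any one tile east of $c$ is removed.

Consequently, any assembly $\alpha$ east of $c$ that shares a tile with $G$ agrees with $G$. Otherwise, follow a path of $\alpha$ from the shared tile to its first conflict with $G$, and remove the conflicting tile from $G$. Adding this path gives a producible assembly that disagrees with $P$.

If the lemma fails, then $P_0\ldots P_k$ has a subpath $F$ east of $c$ that visits $n+1$ columns. Two of its tiles have the same type and differ by a vector $v$ with $v_x>0$. Let $F_j=F\cup(F+v)\cup\dots\cup(F+jv)$. If $F_j$ is an assembly, then $F_j+v$ is an assembly east of $c$ that shares a tile with $F$. It agrees with $G$, so $F_{j+1}$ is an assembly that agrees with $G$. By induction, $G\cup\bigcup_jF_j$ is an infinite producible assembly, a contradiction.
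\end{proof}

For half-integers $x$ with $x_0\leq x\leq X-r-\frac32$, let $E_x=D(a_{x_0},b_{x+r+1})$. By Lemma~\ref{lem:records}, the edges $a_x$ and $a_{x+1}$ come before $b_{x+r+1}$, and $P$ stays west of $x+2r+1$ up to $b_{x+r+1}$.

We say that a room has \emph{index} $x$ if it has a translate $D$, with its door on $\ell_x$, that satisfies the following conditions.
\begin{enumerate}[label=(I\arabic*)]
\item $D\subseteq E_x$, and all gaps of $D$ lie on the last ray of $E_x$.
\item The walls of $D$ are west of $x+2r+1$.
\item There is a producible path $H$ west of $x+2r+1$ such that $H$ followed by any inner path of $D$ is a path.
\item For every line $\ell_y$ east of the door that the border meets, the part of the border before its highest point on $\ell_y$ is west of $y+r$.
\end{enumerate}

\begin{lemma}\label{lem:index}
For every half-integer $x$ with $x_0\leq x\leq X-r-\frac32$, there is a room of index $x$ and depth at most $2n$.
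\end{lemma}
\begin{proof}
Each $E_x$ satisfies (I4). Indeed, the highest point of its border on $\ell_y$ is the midpoint of a record, because the part of $P$ before the entry is outside $E_x$. In particular $E_{x_0}$ has index $x_0$, and its depth is at most $n+1$.

Condition (I4) passes from $D$ and $E$ to $D\wedge E$. To see this, let $p$ be the highest point of the new border on $\ell_y$. It is also the highest point on $\ell_y$ of one of the two old borders, say that of $D$. The ray above $p$ cuts from $D$ a west part lying west of $y+r$, and the new border stays in that part until $p$.

\emph{A room of index $x<X-r-\frac32$ has a successor of index $x+1$.} Translate it into a room $D$ satisfying (I1)--(I4). By (I1) and (I4), no gap comes before the highest point of its border on $\ell_{x+1}$. This point is therefore the midpoint of an eastward edge $e$ of the first wall. The ray above $e$ cuts off an east part $D'$. This is a successor of $D$, whose connecting path is the first wall up to the tail of $e$, and it still satisfies (I4).

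The border of $E_{x+1}$ follows that of $E_x$ up to the midpoint of $b_{x+r+1}$, and then continues along a new curve $\Lambda$. Since $D\subseteq E_x$, the edge $e$ is at least as high as $a_{x+1}$. The part of $P$ in $\Lambda$ comes after $a_{x+1}$, so $\Lambda$ avoids the door of $D'$ and the interior of $e$. Moreover, $P$ is safe for $D'$ by (I3). The second case of Lemma~\ref{lem:meet} thus gives a successor $D''=D'\wedge E_{x+1}$ of $D$.

The border of $D''$ lies in the union of $\Lambda$ and the border of $D'$. The open ray below $b_{x+r+1}$ is outside $E_{x+1}$, so all gaps of $D''$ lie on the last ray of $E_{x+1}$. This gives (I1) for $x+1$. Conditions (I2) and (I4) hold as well, and (I3) follows by appending the connecting path to $H$.

\emph{If two rooms with indices have the same entry, their intersection has one of these two indices.} The last rays of the corresponding translates of $E_x$ and $E_{x'}$ lie on the same line, at distance $r+1$ from the common door. So one of these rays contains the other. Choose the index whose ray is the longer one. All gaps of the intersection lie on that ray, which gives (I1). Condition (I3) is inherited from the chosen room, and (I2) and (I4) from both rooms.

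Now run the procedure from $E_{x_0}$ with these successors. It cannot go on forever, by Lemma~\ref{lem:procedure} and Fact~\ref{fact:base}, so it reaches the largest index. Each new index either exceeds the previous one by $1$ or has occurred before. Hence every index occurs. All depths are at most $(n+1)+(n-1)$.
\end{proof}

From now on, let $B=7n+3$.

\begin{lemma}\label{lem:back}
If $i<j$, then $x(P_j)\geq x(P_i)-B$.
\end{lemma}
\begin{proof}
Let $x=x(P_i)-2r-n-\frac32$. If $x<x_0$, then $x(P_i)\leq m+6n+3$ and the claim is clear. Otherwise take a room $D$ of index $x$ and depth at most $2n$, translated so that (I1)--(I4) hold.

Consider its door, its first wall, and the downward ray from the end of that wall. Their union runs from the far north to the far south. Its abscissas are at least $x+\half-2n=x(P_i)-B$, and less than $x+2r+1$. If the claim fails, then $P_i\ldots P_j$ meets this union.

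By (I1), the door starts at or above $a_x$, and the ray starts at or below $b_{x+r+1}$. Both of these edges come before $P_i$. So $P_i\ldots P_j$ avoids the door and the ray, and some $P_k$ with $k>i$ lies on the first wall.

The path $H$ followed by the first wall is producible, by (I3) and Fact~\ref{fact:wall}. It contains $P_k$, and its abscissas are at most $c=x+2r+\half$. Lemma~\ref{lem:cycle} gives $x(P_i)\leq c+n=x(P_i)-1$, a contradiction.
\end{proof}

\subsection{Analysis of the tile assembly system.}

We now grow translated copies of the end of $P$ and show that they keep away from $P$. We use Lemma~\ref{lem:back} freely, for $P$ and for its translates: after a tile of abscissa $x$ all abscissas are at least $x-B$, and before it they are at most $x+B$.

\begin{definition}
Let $c\geq0$ be an integer. A vector $u$ with $0<|u_x|\leq n$ is a \emph{shift beyond $c$} if there is a producible path $R$, called its \emph{bridge}, of the following form. It first stays in the half-plane $x\leq c-B$ until it reaches some tile of $P+u$, and from that tile it follows $P+u$ to the end.
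\end{definition}

The paths $R$ and $P+u$ have the same tiles east of $c$. Up to and including Lemma~\ref{lem:branch}, fix a shift $u$ beyond $c$, and let $v$ be the one of $u$ and $-u$ with $v_x>0$.

\begin{fact}\label{fact:transport}
Let $\alpha$ be an assembly containing $P$, with $\alpha\setminus P$ in the half-plane $x\geq c+2B$. Then $\alpha+u$ agrees with $P$ east of $c$.
\end{fact}
\begin{proof}
The tiles of $(\alpha\setminus P)+u$ are east of $c+1$ and avoid $P+u$, so they avoid $R$. Each of their components binds to a tile of $P+u$ east of $c$, which belongs to $R$. Their union with $R$ is thus a producible assembly. It agrees with $P$, and it coincides with $\alpha+u$ east of $c$.
\end{proof}

\begin{lemma}\label{lem:overlap}
There is no position $q$ with $x(q)\geq c+7B$ such that $P$ visits both $q$ and $q+v$.
\end{lemma}
\begin{proof}
Suppose that there is one. By Fact~\ref{fact:transport} with $\alpha=P$, the two tiles have the same type. Let $S$ be the suffix of $P$ from its first tile in column $x(q)-B$. It contains all tiles of $P$ of abscissa at least $x(q)-B$, and its own abscissas are at least $x(q)-2B$.

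Let $\alpha_j=P\cup(S+u)\cup\dots\cup(S+ju)$. Suppose that $\alpha_j$ is an assembly and that $jv_x\leq3B$. Then $\alpha_j\setminus P$ has abscissas at least $x(q)-5B\geq c+2B$. By Fact~\ref{fact:transport}, $(S+u)\cup\dots\cup(S+(j+1)u)$ agrees with $P$. Consecutive translates of $S$ share a tile, so $\alpha_{j+1}$ is an assembly. By induction, $S$ agrees with $S+jv$ whenever $0\leq jv_x\leq3B$.

Let $Q$ be the shortest prefix of $P$ visiting both positions, and let $A$ be its subpath between them. The abscissas of $A$ are at least $x(q)-B$, and those of $Q$ are at most $x(q)+2B$. So $A+jv$ avoids $Q$ when $jv_x>3B$, and agrees with $Q$ for all other $j\geq0$ by the previous paragraph. Since $A\subseteq Q$, the translates $A+jv$ also agree with each other. Consecutive ones share a tile. Hence $Q\cup\bigcup_{j\geq1}(A+jv)$ is an infinite producible assembly, a contradiction.
\end{proof}

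Let $z$ be a lattice point off $P$ with $0<x(z)<X$. We say that $z$ is \emph{above} $P$ if the number of edges of $P$ on $\ell_{x(z)+1/2}$ higher than $z$ is even, and \emph{below} $P$ otherwise. Using $\ell_{x(z)-1/2}$ gives the same parity, because $P$ has no endpoint in the column of $z$. It follows that two adjacent such points are on the same side.

\begin{lemma}\label{lem:sides}
Assume $X\geq c+13B$, and let $\Sigma$ be the strip $c+9B\leq x\leq X-2B$. The tiles of $P+v$ in $\Sigma$ are all on one side of $P$, and the tiles of $P-v$ in $\Sigma$ are all on the other side.
\end{lemma}
\begin{proof}
Two tiles of $P+v$ in $\Sigma$ are joined by a subpath that stays within distance $B$ of $\Sigma$. This subpath avoids $P$ by Lemma~\ref{lem:overlap}, so the two tiles are on the same side. The same holds for $P-v$.

Let $y=c+10B+\half$. Each of $P$ and $P+v$ has an odd number of edges on $\ell_y$, so the number of pairs formed by one edge of each is odd. The number of pairs in which the edge of $P$ is the higher one is odd exactly when $P+v$ is below $P$. Translating by $-v$ shows that the number of remaining pairs is odd exactly when $P-v$ is below $P$. So exactly one of the two translates is below $P$.
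\end{proof}

A \emph{branch} is a path whose first tile is a tile of $P$ and whose other tiles avoid $P$.

\begin{lemma}\label{lem:branch}
If $Y$ is a branch in the strip $c+12B\leq x\leq X-4B$, then $Y+u$ does not meet $P$.
\end{lemma}
\begin{proof}
Suppose otherwise, and cut $Y$ at its first tile whose translate is on $P$. This is not the first tile of $Y$, by Lemma~\ref{lem:overlap}. By Fact~\ref{fact:transport} applied to $P\cup Y$, the translated tile is a tile of $P$.

Let $\rho$ be $Y$ if $u=-v$, and the reverse of $Y+v$ if $u=v$. In both cases $\rho$ is a path from a tile $p$ of $P$ to a tile $p'+v$ of $P+v$. Its interior $\rho^\circ$ avoids both $P$ and $P+v$. The paths $\rho$ and $\rho-v$ lie in the strip $\Sigma$ of Lemma~\ref{lem:sides}.

The set $\rho^\circ$ avoids $P$ and is attached to $P+v$, so it is on the same side of $P$ as $P+v$. The set $\rho^\circ-v$ avoids $P$ and is attached to $P-v$, so it is on the other side. Therefore $\rho^\circ$ meets neither $\rho^\circ-v$ nor $P-v$.

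Let $Q$ be the shortest prefix of $P$ containing $p$ and $p'$, and let $A$ be its subpath between them. Let $\mu$ be the smallest abscissa of $\rho$, and let $S$ be the part of $Q$ from its first tile in column $\mu-2B$. The abscissas of $A$ are at least $\mu-2B$, so $A\subseteq S$. Those of $S$ are at least $c+9B$, so $S$ avoids $S+v$ by Lemma~\ref{lem:overlap}.

Thus the connected set $K=S\cup\rho^\circ$ avoids $K+v$. By Fact~\ref{fact:chord}, all the translates $K+jv$ are pairwise disjoint. The rest of $Q$ is west of $\mu-2B$. Hence
\[
Q\cup\rho^\circ\cup\bigcup_{j\geq1}\bigl((A\cup\rho^\circ)+jv\bigr)
\]
has its tiles at distinct positions. It is connected, because $\rho+jv$ joins $A+jv$ to $A+(j+1)v$. This is an infinite producible assembly, a contradiction.
\end{proof}

It remains to find shifts on both sides of $P$.

\begin{lemma}\label{lem:level}
For every integer $d$ with $B\leq d\leq X-31B$, there are two shifts $u^+$ and $u^-$ beyond $d+18B$ with the following properties.
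\begin{itemize}
\item Each is the difference of two positions of $P$.
\item The tiles of their bridges that are not in $P$ have abscissa at least $d-B$.
\item In the strip $d+15B\leq x\leq X-2B$, the tiles of $P+u^+$ are above $P$ and those of $P+u^-$ are below $P$.
\end{itemize}
\end{lemma}
\begin{proof}
We construct $u^+$. Exchanging north and south gives $u^-$, since $P$ has an odd number of edges on each line $\ell_x$ with $0<x<X$.

Among $a_{d+1/2},\ldots,a_{d+n+1/2}$, two edges $a$ and $a'$ have heads of the same type. Name them so that $a'=a+v$ with $0<v_x\leq n$. The part of $P$ before $a'$ has abscissas at most $d+2B$. Let $F=D(a,f)$ and $F'=D(a',f)$, and let $Z$ be the path carried by the first wall of $F\wedge(F'-v)$.

The path $Z$ is an inner path of both $F$ and $F'-v$. It agrees with $P$ and with $P-v$, and each of its tiles belongs to one of them. Its abscissas are at least $d-B$. It ends at a gap, so it reaches column $X-n-1$.

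Let $y\in\{d+4B,\,d+16B\}$, and let $z$ be the first tile of $Z$ in column $y$. We define a vector $u$ and a path $R_0$.
\begin{itemize}
\item If $z$ belongs to $P-v$, let $u=-v$. Let $R_0$ follow $P$ to the tail of $a$, and then follow $Z$ up to $z$.
\item Otherwise $z$ belongs to $P$, and we let $u=v$. Let $R_0$ follow $P$ to the tail of $a'$, and then follow $Z+v$ up to $z+v$.
\end{itemize}
In both cases $R_0$ is producible by Fact~\ref{fact:base}, and its abscissas are at most $y+B$. It ends at a tile $z'$ of $P+u$ that lies in $F$ or in $F'$, with $y\leq x(z')\leq y+n$.

The suffix of $P+u$ from $z'$ has abscissas at least $d+3B$. So it avoids the first part of $R_0$, and it agrees with the second part. Follow $R_0$ up to the last tile of this suffix that belongs to $R_0$, and then follow the suffix. This is a bridge, so $u$ is a shift beyond $y+2B$. Its tiles outside $P$ have abscissa at least $d-B$.

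Taking $y=d+4B$, Lemma~\ref{lem:sides} shows that each of $P+v$ and $P-v$ stays on one side of $P$ in the strip $d+15B\leq x\leq X-2B$. Now take $y=d+16B$, and let $u^+$ be the resulting shift. The tile $z'$ is in this strip. On the line $\ell_{x(z')+1/2}$, the borders of $F$ and $F'$ have exactly the same edges as $P$, and the far north of this line is inside both rooms. Since $z'$ lies in $F$ or $F'$, it is above $P$. Hence so are all tiles of $P+u^+$ in the strip.
\end{proof}

\begin{lemma}\label{lem:count}
If $k\geq1$ and $X\geq36B(k+1)$, then $2^k\leq(2kn+1)(4kX+1)$.
\end{lemma}
\begin{proof}
Let $d_i=32Bi$. For $1\leq i\leq k$, let $u_i^+$ and $u_i^-$ be given by Lemma~\ref{lem:level} with $d=d_i$. Fix a tile $z$ of $P$ in column $d_{k+1}$. For $\omega\in\{+,-\}^k$, put $U_i=\sum_{j=i}^ku_j^{\omega_j}$, so that $U_{k+1}=0$. We prove the following by downward induction on $i$.
\begin{itemize}
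\item There is a branch $Y_i$ ending at $z+U_i$ in the strip $d_i-2B\leq x\leq d_{k+1}+2B(k+1-i)$.
\item If $i\leq k$, then $z+U_i$ is above $P$ when $\omega_i=+$, and below $P$ when $\omega_i=-$.
\end{itemize}
For $i=k+1$, take the single tile $z$. Now let $i\leq k$, and set $u=u_i^{\omega_i}$ and $c=d_i+18B$. The branch $Y_{i+1}$ lies in the strip $c+12B\leq x\leq X-4B$. By Lemma~\ref{lem:branch}, $Y_{i+1}+u$ avoids $P$. Its first tile belongs to $P+u$, so it is on the side prescribed by $\omega_i$. Hence so is its last tile $z+U_i$.

Follow the bridge of $u$ up to the first tile of $Y_{i+1}+u$, and then follow $Y_{i+1}+u$. This is a producible path, because the bridge coincides with $P+u$ east of $c$. Let $Y_i$ be its suffix from its last tile on $P$. All other tiles of $Y_i$ have abscissa at least $d_i-B$, and $Y_i$ goes at most $n+B\leq2B$ further east than $Y_{i+1}$. This completes the induction.

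Suppose that two words first differ at position $i$. Their sums $U_i$ put $z+U_i$ on opposite sides of $P$, so these sums differ. The earlier terms are equal, so the sums $U_1$ differ too. We thus have $2^k$ distinct vectors $U_1$. Their abscissas lie in $[-kn,kn]$ and their ordinates in $[-2kX,2kX]$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first item, note that $B\leq10n$, so we may assume $X\geq72B$. Let $k$ be the largest integer with $36B(k+1)\leq X$. Then $X<360n(k+2)$. If $k\geq30$, we have $X<384nk$ and $k^3\leq2^{k/2}$, so Lemma~\ref{lem:count} gives
\[
2^k\leq 3kn\cdot5kX<2^{13}n^2k^3\leq2^{13}n^2\,2^{k/2}.
\]
In all cases $k\leq30+4\log_2n$, and therefore $X<1440\,n(\log_2n+8)$.

For the second item, let $h_0=2$, $h_1=4$ and $h_i=3h_{i-1}-h_{i-2}$. We use the following result of Meunier and Regnault~\cite[Section~3]{MR}. For all $k\geq2$ and $p\geq3$, there is a finite system with a one-tile seed and $3p+2h_k-h_{k-1}-1$ tile types. It has a non-fragile path of width at least $(k+1)p-1$ and height at most $h_k$.

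They choose $p=2h_k$, but it is better to take $p$ much larger than $h_k$. By induction $h_i/h_{i-1}\leq\varphi^2$, so $h_k\leq2\varphi^{2k}$. For large $n$, take
\[
k=\bigl\lfloor\log_{\varphi^2}(n/\log_2n)\bigr\rfloor,\qquad p=\lfloor(n-2h_k)/3\rfloor,
\]
and pad the system with unused tile types until it has exactly $n$. Then $h_k=o(n)$, and the width is $(\frac13-o(1))\,n\log_{\varphi^2}n=(\kappa-o(1))\,n\log_2n$.
\end{proof}

\section{Conclusion, perspectives and open questions.}

For a one-tile seed, the largest distance that a non-fragile path can reach in a finite system is $\Theta(n\log n)$, against $\Theta(n)$ in the directed case~\cite{IR}. Allowing several terminal assemblies therefore gains exactly a logarithmic factor. Lemma~\ref{lem:count} explains this factor: every $O(n)$ columns double the number of translated copies that must fit around the path.

Several questions remain. Our two constants are far apart, and we do not know whether $W(n)/(n\log n)$ converges. It would be useful to extend the bound to arbitrary seeds, and to decide whether a non-fragile path beyond this bound must itself be pumpable in the sense of~\cite{MRW}. Finally, our proof needs a path common to all terminal assemblies. We do not know whether every finite system has at least one terminal assembly of diameter $O(n\log n)$.

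\begin{thebibliography}{99}\small
\bibitem{CDMRS} H.-L. Chen, D. Doty, J. Ma\v{n}uch, A. Rafiey and L. Stacho. Pattern overlap implies runaway growth in hierarchical tile systems. arXiv:1411.6672, 2014.
\bibitem{CFS} M. Cook, Y. Fu and R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. SODA 2011.
\bibitem{OneTile} E. Demaine, M. Demaine, S. Fekete, M. Patitz, R. Schweller, A. Winslow and D. Woods. One tile to rule them all: simulating any tile assembly system with a single universal tile. ICALP 2014.
\bibitem{Diestel} R. Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.
\bibitem{IU} D. Doty, J. Lutz, M. Patitz, R. Schweller, S. Summers and D. Woods. The tile assembly model is intrinsically universal. FOCS 2012.
\bibitem{DPS} D. Doty, M. Patitz and S. Summers. Limitations of self-assembly at temperature 1. \emph{Theoretical Computer Science} 412, 2011.
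\bibitem{Hopf} H. Hopf. \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege. \emph{Commentarii Mathematici Helvetici} 9, 1937.
\bibitem{IR} S. Ivanov and D. Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. ICALP 2026. arXiv:2405.18630.
\bibitem{Meunier} P.-\'E. Meunier. Noncooperative algorithms in self-assembly. arXiv:1406.6889, 2014.
\bibitem{MR} P.-\'E. Meunier and D. Regnault. Non-cooperatively assembling large structures: a 2D pumping lemma cannot be as powerful as its 1D counterpart. arXiv:1902.02253, 2019.
\bibitem{MRW} P.-\'E. Meunier, D. Regnault and D. Woods. The program-size complexity of self-assembled paths. STOC 2020. arXiv:2002.04012.
\bibitem{MW} P.-\'E. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. STOC 2017. arXiv:1702.00353.
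\bibitem{RW} P. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. STOC 2000.
\bibitem{Winfree} E. Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.
\end{thebibliography}

\end{document}
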